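\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}

\title{The min--max rates for estimating conditional quantiles\\ with the pinball loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinwart and Christmann obtained learning rates for support vector machines with the pinball loss from three conditions: a unique quantile of $p$-average type $q$, a polynomial decay of eigenvalues, and a polynomial bound on the approximation error. We determine the min--max rate under exactly these conditions, for all values of the parameters and without logarithmic factors. In two parameter regions it is polynomially faster than the known rate. The same support vector machine attains it, and a validation procedure attains it adaptively with exponentially small failure probability. The main tool is a deviation inequality that applies self-calibration to all increments of the loss class, rather than only to its variance. We also find the min--max exponent for Sobolev spaces with arbitrary marginal distributions, and we show that, if quantiles may be non-unique, the type condition gives no gain in the rate at all.
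\end{abstract}

\section{Introduction}

Fix $\tau\in(0,1)$, a measurable space $X$, and a distribution $\PP$ on $X\times[-1,1]$ with marginal $\PP_X$. In quantile regression one uses a sample $D=((x_1,y_1),\dots,(x_n,y_n))\sim\PP^n$ to recover a function $f^*:X\to[-1,1]$ whose value $f^*(x)$ is a $\tau$-quantile of $\PP(\cdot|x)$ for almost all $x$. Such functions minimize the risk of the pinball loss
\[
L(y,t):=\max\{\tau(y-t),(1-\tau)(t-y)\}.
\]
We write $L\circ f$ for $(x,y)\mapsto L(y,f(x))$ and $\D$ for the empirical measure. The excess risk and its empirical version are
\[
\cE(f):=\E_\PP(L\circ f-L\circ f^*),\qquad \cE_D(f):=\E_\D(L\circ f-L\circ f^*).
\]
Given a reproducing kernel Hilbert space (RKHS) $H$ and $\lambda>0$, the support vector machine (SVM) is
\[
f_{D,\lambda}:=\arg\min_{f\in H}\ \lambda\|f\|_H^2+\E_\D L\circ f .
\]
It is used after clipping, that is, in the form $\bar f_{D,\lambda}$, where $\bar f:=\max\{-1,\min\{1,f\}\}$.

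Steinwart and Christmann \cite{SC} analysed this method in three steps: a self-calibration inequality, a variance bound, and an oracle inequality. Their assumptions, which we recall below, involve four parameters. The numbers $p\in(0,\infty]$ and $q\in[1,\infty)$ describe the mass near the quantile, $\varrho\in(0,1)$ the decay of eigenvalues, and $\beta\in(0,1]$ the approximation error. With the convention $p/(p+1)=1$ for $p=\infty$, put
\begin{equation}\label{par}
r:=\frac{pq}{p+1},\qquad \vartheta:=\frac{\min\{r,2\}}{q},\qquad \nu:=\frac1\beta-1,\qquad \omega:=\Bigl(\frac2r+\frac{\varrho}{1-\varrho}\Bigr)^{-1}.
\end{equation}
The final result of \cite{SC} is that $\cE(\bar f_{D,\lambda_n})$ tends to zero with the exponent
\begin{equation}\label{old}
\min\Bigl\{\kappa_1,\frac{2\beta}{\beta+1}\Bigr\},\qquad\text{where}\quad \kappa_1:=\frac1{2-\vartheta(1-\varrho)+\varrho\nu}.
\end{equation}
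Its optimality is noted there for $q=2$, $p=\infty$ and $\beta=1$.

Our first aim is to improve the oracle inequality of \cite{SC}, and with it \eqref{old}. Under the same assumptions, the same SVM achieves $\E\,\cE(\bar f_{D,\lambda_n})\le Kn^{-\kappa^*}$, where
\begin{equation}\label{new}
\kappa^*:=\begin{cases}
\kappa_2:=\dfrac1{2-2\omega/q+(1-\omega)\nu}&\text{if } r<2\text{ and }(1-\varrho)\nu<\vartheta\varrho,\\[2ex]
\kappa_1&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $\kappa_2>\kappa_1$, and the restriction to $2\beta/(\beta+1)$ disappears in both cases. Our second aim is to show that this is the end of the line: for \emph{every} $(p,q,\varrho,\beta)$, the min--max rate is $n^{-\kappa^*}$ for the excess risk and $n^{-\kappa^*/q}$ for the $L_r(\PP_X)$-distance to $f^*$.

To our knowledge, \eqref{old} has remained the best exponent under these assumptions. The recent framework of Sch\"olpple, Liu and Steinwart \cite{SLS} covers many more algorithms, but for the pinball loss and no further embedding assumption it returns the known rates. The results for additive kernels in \cite{CZ}, for Gaussian kernels in \cite{ES}, and for Nystr\"om approximations in \cite{DV} also rest on variance bounds. Kalogridis \cite{Ka} obtains sharp rates for general M-estimators; for quantiles he assumes i.i.d.\ errors with a positive density at the quantile, which corresponds to $q=2$ and $p=\infty$. For the least squares loss, restrictions of the kind $2\beta/(\beta+1)$ have been relaxed by means of embedding assumptions; see \cite{FS}.

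Several of our ingredients are classical. Localization and peeling follow \cite{BBM} and \cite[Chapter 7]{book}. Our covering lemma adapts the Gaussian proof of the dual Sudakov inequality \cite{PT}, \cite[Section 3.3]{LT}, and interpolating entropy estimates by H\"older's inequality is familiar from \cite{BLM}. The lower bounds use hypercubes carried by sets of small mass, as in \cite{AT}.

Section~\ref{s2} collects the assumptions and states the deviation inequality. Section~\ref{s3} contains the oracle inequality, the rates, the matching lower bounds, and an adaptive method. The proofs are given in Section~\ref{s4}.

\section{Main results}\label{s2}

We begin with the noise condition of \cite{SC}.

\begin{definition}
Let $\Q$ be a distribution on $[-1,1]$ whose $\tau$-quantiles form the interval $[t_-,t_+]$. Its quantile is of \emph{type $q>1$} if, for some $\alpha_\Q\in(0,2]$ and $b_\Q>0$,
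\[
\min\bigl\{\Q((t_--s,t_-)),\ \Q((t_+,t_++s))\bigr\}\ge b_\Q s^{q-1},\qquad s\in[0,\alpha_\Q].
\]
It is of \emph{type $1$} if $b_\Q>0$, where $b_\Q:=\min\{\Q(\{t_-\}),\Q(\{t_+\})\}$ if $t_-<t_+$, and $b_\Q:=\min\{\tau-\Q([-1,t_-)),\Q([-1,t_+])-\tau\}$ otherwise; here $\alpha_\Q:=2$. Put $\gamma_\Q:=b_\Q\alpha_\Q^{q-1}$, so that $\gamma_\Q\le1$. Finally, $\PP$ has a quantile of \emph{$p$-average type $q$} if almost every $\PP(\cdot|x)$ has a quantile of type $q$ and $\gamma(x):=\gamma_{\PP(\cdot|x)}$ satisfies $\gamma^{-1}\in L_p(\PP_X)$.
\end{definition}

The rates in \cite{SC} are derived under the following assumption.
\begin{itemize}
\item[(Q)] $\PP$ has a quantile of $p$-average type $q$ with $\|\gamma^{-1}\|_{L_p(\PP_X)}\le\Gamma$, and the quantile of $\PP(\cdot|x)$ is almost surely unique.
\end{itemize}
If (Q) holds, then \cite[Lemma 4.3 and Theorem 2.7]{SC} give, for all measurable $f:X\to[-1,1]$,
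\begin{align}
\E_{\PP_X}\gamma|f-f^*|^q&\le q2^{q-1}\cE(f),\label{wsc}\\
\|f-f^*\|_{L_r(\PP_X)}^q&\le q2^{q-1}\Gamma\,\cE(f).\label{sc}
\end{align}
By \cite[Theorem 2.8]{SC}, (Q) also implies the following variance bound, with $\vartheta$ as in \eqref{par} and $V=V(p,q,\Gamma)$.
\begin{itemize}
\item[(V)] There are $V\ge1$ and $\vartheta\in[0,1]$ with $\E_\PP(L\circ f-L\circ f^*)^2\le V\cE(f)^\vartheta$ for all measurable $f:X\to[-1,1]$.
\end{itemize}
Every $\PP$ satisfies (V) with $\vartheta=0$ and $V=4$.

The self-calibration inequality \eqref{sc} itself cannot be improved, not even in its constant.

\begin{example}
For $q>1$ put $b:=2^{1-q}\min\{\tau,1-\tau\}$. Let $\Q$ have density $b(q-1)|y|^{q-2}$ on $(-1/2,1/2)$, with the remaining mass at $\pm1/2$ and $\Q([-1,0))=\tau$. Then $\alpha_\Q=2$ and $b_\Q=b$ are admissible. If $\PP(\cdot|x)=\Q$ for all $x$, a constant $f=t\in[0,1/2]$ has $\cE(f)=bt^q/q$, and \eqref{sc} is an equality with $\Gamma=\gamma_\Q^{-1}$. For $q=1$, equality holds for $\Q=\delta_0$ and constants of a suitable sign.
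\end{example}

The loss occurs in the passage from \eqref{sc} to (V). Let $r<2<s\le\infty$ and define $\theta\in(0,1)$ by
\begin{equation}\label{theta}
\frac12=\frac{1-\theta}r+\frac\theta s .
\end{equation}
H\"older's inequality and \eqref{sc} show, for $f,f':X\to[-1,1]$ and a constant $K$, that
\begin{equation}\label{incr}
\E_\PP(L\circ f-L\circ f')^2\le K\|f-f'\|_{L_s(\PP_X)}^{2\theta}\bigl(\cE(f)+\cE(f')\bigr)^{2(1-\theta)/q}.
\end{equation}
The variance bound is the case $s=\infty$, $f'=f^*$, with the first factor replaced by a constant. In a chaining argument, however, this factor is small for most pairs, provided that the hypothesis class has small entropy in $L_s$. We shall see that the usual eigenvalue assumption already guarantees this.

From now on $H$ is a separable RKHS with unit ball $B_H$ and a measurable kernel $k$ such that $k(x,x)\le1$ for all $x$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the integral operator of $k$ on $L_2(\PP_X)$. For $a\ge1$ and $\varrho\in(0,1)$ we consider two conditions.
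\begin{itemize}
\item[(E)] $\lambda_i\le ai^{-1/\varrho}$ for all $i\ge1$.
\item[(S)] For each integer $N\ge1$, the set $B_H$ can be covered by at most $e^N$ balls of radius $\sqrt aN^{-1/(2\varrho)}$ in the supremum norm.
\end{itemize}
Condition (E) is the one used in \cite{SC}. Condition (S) holds with $\varrho=d/(2m)$ for the Sobolev space $W^m(X)$ of integer order $m>d/2$ on a Euclidean ball $X\subset\mathbb R^d$; see \cite{ET}. We scale its norm so that $k(x,x)\le1$.

\begin{theorem}\label{dev}
Assume one of the following situations, and define $(u,v)$ accordingly.
\begin{itemize}
\item[(i)] {\rm(V)} holds, and {\rm(E)} or {\rm(S)} holds. Put $(u,v):=(\varrho,\ \vartheta(1-\varrho))$.
\item[(ii)] {\rm(Q)} holds with $r<2$, and {\rm(E)} holds. Put $(u,v):=(1-\omega,\ 2\omega/q)$.
\item[(iii)] {\rm(Q)} holds with $r<2$ and $r\ne2(1-\varrho)$, and {\rm(S)} holds. Put $(u,v):=(\varrho,\ \min\{r,2(1-\varrho)\}/q)$.
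\end{itemize}
There is a constant $K$, depending only on $\varrho$ and on the constants in {\rm(V)} or {\rm(Q)}, with the following property. For $n\ge1$, $\lambda>0$ and $\varsigma\ge1$ let
\[
\e_{n,\lambda}(\varsigma):=K\Bigl(\frac{a^u}{\lambda^un}\Bigr)^{1/(2-u-v)}+K\Bigl(\frac\varsigma n\Bigr)^{1/(2-\vartheta)} .
\]
Then, with probability at least $1-e^{-\varsigma}$, all $f\in H$ satisfy
\[
|\cE(\bar f)-\cE_D(\bar f)|\le\tfrac12\max\bigl\{\lambda\|f\|_H^2+\cE(\bar f),\ \e_{n,\lambda}(\varsigma)\bigr\}.
\]
\end{theorem}

In all cases $u<1$ and $v\le\vartheta\le1$. Case (i) has the complexity term of \cite[Theorem 3.1]{SC}, and is included for completeness. Cases (ii) and (iii) are new.

\section{An application to support vector machines}\label{s3}

Let $A(\lambda):=\inf_{f\in H}(\lambda\|f\|_H^2+\cE(f))$ be the approximation error function. Theorem~\ref{dev} leads to the following oracle inequality.

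\begin{theorem}\label{oracle}
In each situation of Theorem~\ref{dev}, and for all $n\ge1$, $\lambda>0$ and $\varsigma\ge1$, we have with probability at least $1-2e^{-\varsigma}$
\begin{equation}\label{or1}
\cE(\bar f_{D,\lambda})\le7A(\lambda)+2\min\Bigl\{e^\varsigma A(\lambda),\ \sqrt{\frac{A(\lambda)}\lambda}\,\frac\varsigma n\Bigr\}+\e_{n,\lambda}(\varsigma).
\end{equation}
Moreover,
\begin{equation}\label{or2}
\E\,\cE(\bar f_{D,\lambda})\le5A(\lambda)+2\e_{n,\lambda}(1).
\end{equation}
\end{theorem}

To derive rates we assume, as in \cite{SC}:
\begin{itemize}
\item[(A)] $A(\lambda)\le c\lambda^\beta$ for all $\lambda>0$.
\end{itemize}

\begin{corollary}\label{rates}
Assume {\rm(A)} and one of the situations of Theorem~\ref{dev}. Put $\kappa:=1/(2-v+u\nu)$, and let $\lambda_n$ be within a factor $2$ of $n^{-\kappa/\beta}$. Then
\[
\E\,\cE(\bar f_{D,\lambda_n})\le Kn^{-\kappa},\qquad n\ge1,
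\]
where $K$ depends only on the constants in the assumptions. Under {\rm(Q)}, a bound of the same form holds for $\E\|\bar f_{D,\lambda_n}-f^*\|_{L_r(\PP_X)}^q$.
\end{corollary}

Under (Q) and (E), cases (i) and (ii) give the exponents $\kappa_1$ and $\kappa_2$. For $r<2$ we have $\omega<1-\varrho$ and
\[
\frac1{\kappa_1}-\frac1{\kappa_2}=(1-\varrho-\omega)\Bigl(\frac{\vartheta\varrho}{1-\varrho}-\nu\Bigr).
\]
The better of the two exponents is therefore $\kappa^*$ from \eqref{new}. Here are three instances.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
parameters&exponent \eqref{old}&exponent $\kappa^*$\\\hline
$q=1$, $p=\infty$, $\beta=1$&$\frac1{1+\varrho}$&$1-\frac\varrho2$\\
$q=2$, $p<\infty$, $\beta=1$&$\frac{p+1}{p+2+p\varrho}$&$\frac{p+1-\varrho}{p+2+p\varrho-2\varrho}$\\
$q=2$, $p=\infty$, $\beta+2\varrho<1$&$\frac{2\beta}{\beta+1}$&$\frac\beta{\beta+\varrho}$
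\end{tabular}
\end{center}
For $p=\infty$, $\beta=1$ and $q\le2$, the exponent \eqref{old} does not depend on $q$. The exponent $\kappa^*=(2-2\varrho+q\varrho)/(2-2\varrho+2q\varrho)$ shows that more mass near the quantile does speed up learning.

Under (Q) and (S), cases (i) and (iii) give
\[
\kappa_3:=\frac1{2-\min\{r,2(1-\varrho)\}/q+\varrho\nu},
\]
provided that $r\ne2(1-\varrho)$. If $r=2(1-\varrho)$, decreasing $p$ slightly gives every exponent below $\kappa_3$. For example, if $f^*\in H=W^m(X)$ and $r>2-d/m$, the $L_r$-error is of order $n^{-m/(2m(q-1)+d)}$.

The next theorem shows that no estimator does better. By an estimator we mean any measurable map $(D,x)\mapsto f_D(x)$.

\begin{theorem}\label{lower}
Fix $\tau,p,q,\beta$ and consider one of the following settings.
\begin{itemize}
\item[(a)] $X$ is the unit ball of $\ell_2$, $k(x,x')=\langle x,x'\rangle$, $a\ge1$ and $\varrho\in(0,1)$. The class $\mathcal P$ consists of all $\PP$ satisfying {\rm(Q)}, {\rm(E)} and {\rm(A)}, and $\kappa:=\kappa^*$.
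\item[(b)] $X\subset\mathbb R^d$ is a Euclidean ball, $H=W^m(X)$ and $\varrho=d/(2m)<1$. The class $\mathcal P$ consists of all $\PP$ satisfying {\rm(Q)} and {\rm(A)}, and $\kappa:=\kappa_3$.
\end{itemize}
If $c$ and $\Gamma$ are sufficiently large, there is a $c_0>0$ such that, for every $n\ge1$ and every estimator, some $\PP\in\mathcal P$ satisfies
\[
\PP^n\Bigl(\cE(f_D)\ge c_0n^{-\kappa}\ \text{ and }\ \|f_D-f^*\|_{L_r(\PP_X)}\ge c_0n^{-\kappa/q}\Bigr)\ge\frac17 .
\]
In setting {\rm(b)} with $r\ge2(1-\varrho)$, one may take $\PP_X$ to be uniform.
\end{theorem}

Thus $n^{-\kappa^*}$ is the min--max rate under (Q), (E) and (A), and $\kappa_3$ is the min--max exponent for Sobolev spaces with arbitrary marginals. We do not determine the rate for Sobolev spaces when the marginal is known to be uniform and $r<2(1-\varrho)$; it may be faster.

Theorems 2.7 and 2.8 of \cite{SC} allow non-unique quantiles, so one might hope to remove uniqueness from (Q). This is impossible in a strong sense. Corollary~\ref{rates} with $\vartheta=0$ gives the exponent $\kappa_0:=1/(2+\varrho\nu)$ without any noise condition, and the type condition alone does not improve on it.

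\begin{theorem}\label{nonu}
Fix $\tau,q,\varrho,\beta$ and $a\ge1$. Let $X$ be the product of the unit ball of $\ell_2$ with $\mathbb N$, and let $k((x,l),(x',l')):=\langle x,x'\rangle$. Let $\mathcal P$ consist of all $\PP$ that satisfy {\rm(E)} and {\rm(A)} and have a quantile of $\infty$-average type $q$ with $\|\gamma^{-1}\|_\infty\le\Gamma$. If $c$ and $\Gamma$ are sufficiently large, there is a $c_0>0$ such that every estimator satisfies
\[
\sup_{\PP\in\mathcal P}\E\,\cE(f_D)\ge c_0n^{-\kappa_0},\qquad n\ge1 .
\]
\end{theorem}

We turn to the dependence on the confidence level. If $\kappa\le2\beta/(\beta+1)$, then \eqref{or1} bounds the excess risk by $K\varsigma n^{-\kappa}$. Otherwise it gives $Ke^\varsigma n^{-\kappa}$, which is still the optimal rate for every fixed $\varsigma$. The minimum in \eqref{or1} cannot simply be deleted.

\begin{example}
Let $\tau=1/2$, $X=\{0,1\}$, $y=1-x$ and $\PP_X(\{1\})=n^{-3/2}$. Let $H$ have the orthonormal basis $\{\phi\}$, where $\phi(0)=1/n$ and $\phi(1)=1$. Then (V) holds with $\vartheta=V=1$, and (E) holds with $a=1$ and $\varrho=1/5$. For $\lambda=n^{-5/2}$, the function $n\phi$ shows that $A(\lambda)\le2n^{-1/2}$. Hence, for $\varsigma=\log n$, the first and last terms of \eqref{or1} tend to zero. But with probability at least $n^{-1/2}/2$ the sample contains $x=1$. In that case $f_{D,\lambda}=0$, whose excess risk tends to $1/2$.
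\end{example}

Exponential confidence is recovered in the whole range by a method that also needs no knowledge of the parameters. It combines the training validation SVM of \cite{SC} with the classical device of training on disjoint blocks \cite{Sch}.

\begin{definition}\label{tv}
For $n\ge2$ put $n_1:=\lfloor n/2\rfloor$. For each $j\ge0$ with $2^j\le n_1$, form $2^j$ disjoint blocks of size $\lfloor n_1/2^j\rfloor$ from the first $n_1$ observations. For each block and each $\lambda\in\{1,2^{-1},\dots,2^{-n}\}$, compute the clipped SVM. Let $\hat f_D$ be one of these functions with minimal empirical risk on the remaining $n-n_1$ observations.
\end{definition}

\begin{theorem}\label{adapt}
In the situation of Corollary~\ref{rates}, assume $\kappa<1/(2-\vartheta)$, which always holds for $\kappa=\kappa^*$. Then there is a $K$, depending only on the constants in the assumptions, such that, for all $n\ge2$ and $\varsigma\ge1$,
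\[
\PP^n\bigl(\cE(\hat f_D)\le K(\varsigma/n)^\kappa\bigr)\ge1-2e^{-\varsigma}.
\]
\end{theorem}

\section{Proofs}\label{s4}

The letter $K$ denotes constants that may change from line to line. We use repeatedly that $L(y,\cdot)$ is $1$-Lipschitz and that clipping does not increase $L(y,\cdot)$ for $|y|\le1$. Since $H$ is separable, all suprema below can be restricted to countable sets. A supremum over the empty set is $0$.

Our first step is to show that (E) and the boundedness of $k$ control the entropy of $B_H$ in every $L_s$ with $s<\infty$. Put
\[
C:=3+\frac1\varrho,\qquad \sigma_t:=\frac12+\frac{1-\varrho}{t\varrho}\quad(t>0).
\]
Note that $\sigma_t$ is affine in $1/t$ and that $\sigma_2=1/(2\varrho)$.

\begin{lemma}\label{cover}
Assume {\rm(E)}, and let $s\in[2,\infty)$ and $N\in\mathbb N$. There is a measurable function $t_N$ of the sample such that, almost surely, $B_H$ is covered by at most $e^{CN}$ balls of radius $2t_N$ in $L_s(\D)$, and
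\[
(\E\, t_N^s)^{1/s}\le K(s,\varrho)\sqrt a\,N^{-\sigma_s}.
\]
\end{lemma}

\begin{proof}
Let $H_0$ be the null space of the map $H\to L_2(\PP_X)$. As $H_0$ is separable, almost surely all its elements vanish at all sample points. By the spectral theorem, $H_0^\perp$ has an orthonormal basis $(\phi_i)$ with $\E_{\PP_X}\phi_i^2=\lambda_i$. Moreover, $\sum_i\phi_i^2(x)\le k(x,x)\le1$. Define
\[
b_i:=\min\{1,(i/N)^{1/\varrho}\},\qquad w:=\sum_ib_i\phi_i^2 .
\]
Then $0\le w\le1$ and
\[
\E_{\PP_X}w\le aN^{1-1/\varrho}+a\sum_{i>N}i^{-1/\varrho}\le\frac{a}{1-\varrho}N^{1-1/\varrho}.
\]
Let $c_s$ be the $L_s$-norm of a standard normal variable, and put $t_N:=2c_sN^{-1/2}(\E_\D w)^{1/s}$. The moment bound follows because $a^{1/s}\le\sqrt a$.

Fix the sample, and let $f_1,\dots,f_J\in B_H$ have pairwise $L_s(\D)$-distances larger than $2t_N$. It suffices to show $J\le e^{CN}$. Projecting onto $F:=\operatorname{span}\{\phi_1,\dots,\phi_l\}$ for a large $l$, we may assume that all $f_j$ lie in $F$. In the coordinates given by the $\phi_i$, consider the Gaussian measures
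\[
\pi:=\mathcal N(0,N^{-1}I),\qquad\pi_j:=\mathcal N(f_j,N^{-1}\operatorname{diag}(b_i))
\]
on $F$. Their Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(\pi_j,\pi)=\frac N2\|f_j\|_H^2+\frac12\sum_{i\le l}(b_i-1-\log b_i)\le\frac N2+\frac1{2\varrho}\log\frac{N^N}{N!}\le\frac N2\Bigl(1+\frac1\varrho\Bigr).
\]
If $f\sim\pi_j$, then $(f-f_j)(x)$ is centered normal with variance at most $w(x)/N$. Since $w^{s/2}\le w$, we get
\[
\int\|f-f_j\|_{L_s(\D)}^s\,d\pi_j(f)\le c_s^sN^{-s/2}\E_\D w=(t_N/2)^s .
\]
Thus the disjoint sets $U_j:=\{f\in F:\|f-f_j\|_{L_s(\D)}\le t_N\}$ satisfy $\pi_j(U_j)\ge1/2$. The data processing inequality gives
\[
\mathrm{KL}(\pi_j,\pi)\ge\pi_j(U_j)\log\frac1{\pi(U_j)}-\log2 ,
\]
and hence $\pi(U_j)\ge e^{-CN}$. Summing over $j$ yields $J\le e^{CN}$.
\end{proof}

Next we bound localized Rademacher averages. For $R,\e>0$, let $f$ range over all elements of $RB_H$ with $\cE(\bar f)\le\e$. Let $\cG$ consist of the functions $L\circ\bar f-L\circ f^*$ in case (i) of Theorem~\ref{dev}, and of the functions $\bar f-f^*$ in cases (ii) and (iii). With independent random signs $\xi_i$, put
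\[
\Phi(R,\e):=\E\sup_{g\in\cG}\Bigl|\frac1n\sum_{i=1}^n\xi_ig(x_i,y_i)\Bigr| .
\]
In every case $|g|\le2$, and $g$ depends on $f$ in a pointwise $1$-Lipschitz way. Suppose that the maps $\psi_{x,y}$ are $\ell$-Lipschitz on $[-2,2]$ and vanish at $0$. Then symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
\begin{equation}\label{contr}
\E\sup_{g\in\cG}\bigl|(\E_\D-\E_\PP)\psi_{x,y}(g(x,y))\bigr|\le4\ell\,\Phi(R,\e).
\end{equation}

\begin{proposition}\label{rad}
Write $\Phi:=\Phi(R,\e)$, $\eta:=\e+\Phi$ and $T:=\sqrt aR$. In each situation of Theorem~\ref{dev},
\[
\sqrt n\,\Phi\le K\bigl(\eta^{\vartheta/2}+T^u\eta^{v/2}\bigr).
\]
\end{proposition}

\begin{proof}
We first estimate the empirical radii $\Delta_t:=\sup_{g\in\cG}\|g\|_{L_t(\D)}$. In case (i), we use (V), \eqref{contr} with $\psi(t)=t^2$, and $\Phi\le2$ to obtain $\E\Delta_2^2\le V\e^\vartheta+16\Phi\le K\eta^\vartheta$.

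In cases (ii) and (iii), let $U:=\sup_{g\in\cG}\E_\D\gamma|g|^q$. As $\gamma\le1$, the map $t\mapsto\gamma(x)|t|^q$ is $q2^{q-1}$-Lipschitz on $[-2,2]$. So \eqref{wsc} and \eqref{contr} give $\E U\le K\eta$. For $p<\infty$, H\"older's inequality for $\D$ shows
\[
\Delta_r^r\le U^{p/(p+1)}(\E_\D\gamma^{-p})^{1/(p+1)},
\]
while $\Delta_r^r\le\Gamma U$ for $p=\infty$. Taking expectations, and using H\"older's inequality again, we find
\begin{equation}\label{radius}
\E\Delta_r^r\le K\delta^r,\qquad\text{where }\delta:=\eta^{1/q}.
\end{equation}
Since $\Delta_2^2\le2^{2-r}\Delta_r^r$ and $\delta^r=\eta^\vartheta$, the bound $\E\Delta_2^2\le K\eta^\vartheta$ holds in these cases too.

Let $d_N$ be the infimum of all $d$ such that $\cG$ can be covered by at most $e^{CN}$ sets of $L_2(\D)$-diameter at most $d$. Dudley's entropy bound \cite[Chapter 11]{LT}, applied conditionally on the sample, gives
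\begin{equation}\label{dud}
\sqrt n\,\Phi\le K\Bigl(\eta^{\vartheta/2}+\sum_{j\ge0}2^{j/2}\,\E d_{2^j}\Bigr),
\end{equation}
where $\E d_N$ may be read as an outer expectation. From $d_N\le2\Delta_2$, and from (S) or Lemma~\ref{cover} with $s=2$, we have
\begin{align}
\E d_N&\le K\eta^{\vartheta/2},\label{da}\\
\E d_N&\le KTN^{-1/(2\varrho)}.\label{db}
\end{align}
We shall combine such bounds by the following rule. Suppose that $\E d_N\le K\min\{c_1N^{-\mu_1},c_2N^{-\mu_2}\}$ with $\mu_1<1/2<\mu_2$, and that both expressions in the minimum take the value $z$ at a real number $N_0>0$. Summing two geometric series then shows that the sum in \eqref{dud} is at most $KzN_0^{1/2}$.

\emph{Case (i).} We combine \eqref{da} and \eqref{db} at $N_0=(T/\eta^{\vartheta/2})^{2\varrho}$. The sum is at most $KT^\varrho\eta^{\vartheta(1-\varrho)/2}$.

\emph{Case (ii).} Define $\theta$ by \eqref{theta}. As $s\to\infty$, we have $\theta\sigma_s\to(1-r/2)/2<1/2$. We may therefore fix $s=s(r,\varrho)\in(2,\infty)$ with $\theta\sigma_s<1/2$. By Lemma~\ref{cover}, $\cG$ is the union of at most $e^{CN}$ subsets of $L_s(\D)$-diameter at most $4Rt_N$. Two functions $g,g'$ in the same subset satisfy
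\[
\|g-g'\|_{L_2(\D)}\le\|g-g'\|_{L_r(\D)}^{1-\theta}\|g-g'\|_{L_s(\D)}^\theta\le K\Delta_r^{1-\theta}(Rt_N)^\theta ,
\]
also when $r<1$. This is the empirical counterpart of \eqref{incr}. Since $(1-\theta)/r+\theta/s\le1$, H\"older's inequality, \eqref{radius} and Lemma~\ref{cover} yield
\begin{equation}\label{dc}
\E d_N\le K\delta^{1-\theta}(TN^{-\sigma_s})^\theta .
\end{equation}
Define $N_0$ by $TN_0^{-\sigma_r}=\delta$. Because $(1-\theta)\sigma_r+\theta\sigma_s=\sigma_2$, the bounds \eqref{dc} and \eqref{db} agree at $N_0$. Using $(1-\varrho)/(2\varrho\sigma_r)=\omega$, we see that the sum is at most
\[
KTN_0^{-(1-\varrho)/(2\varrho)}=KT^{1-\omega}\delta^\omega=KT^u\eta^{v/2}.
\]

\emph{Case (iii).} The same argument with $s=\infty$, and with (S) in place of Lemma~\ref{cover}, gives
\begin{equation}\label{dd}
\E d_N\le K\delta^{r/2}(TN^{-1/(2\varrho)})^{1-r/2}.
\end{equation}
This bound decays with the exponent $(2-r)/(4\varrho)$. If $r>2(1-\varrho)$, the exponent is below $1/2$. We then combine \eqref{dd} and \eqref{db} at $N_0=(T/\delta)^{2\varrho}$, and obtain $KT^\varrho\delta^{1-\varrho}$. If $r<2(1-\varrho)$, the exponent exceeds $1/2$. We then combine \eqref{da} and \eqref{dd} at $N_0=T^{2\varrho}$, and obtain $KT^\varrho\delta^{r/2}$. Either bound equals $KT^u\eta^{v/2}$.
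\end{proof}

\begin{proof}[Proof of Theorem~\ref{dev}]
In this proof $K$ is the constant in $\e_{n,\lambda}$, and we take $K\ge8$. As $|\cE(\bar f)-\cE_D(\bar f)|\le4$, we may assume $\varsigma\le n$. For $j\ge0$ put
\[
S(f):=\lambda\|f\|_H^2+\cE(\bar f),\qquad\e_j:=2^j\e_{n,\lambda}(\varsigma),\qquad Z_j:=\sup_{S(f)\le\e_j}|\cE(\bar f)-\cE_D(\bar f)|,
\]
and $\Phi_j:=\Phi(\sqrt{\e_j/\lambda},\e_j)$. By \eqref{contr}, $\E Z_j\le4\Phi_j$. Let $K_0$ be the constant of Proposition~\ref{rad}. Dividing its inequality by $\sqrt n\,\eta$ and using $\eta\ge\e_j$, we get
\[
\frac{\Phi_j}{\e_j+\Phi_j}\le\frac{K_0}{\sqrt n}\Bigl(\e_j^{(\vartheta-2)/2}+(a/\lambda)^{u/2}\e_j^{(u+v-2)/2}\Bigr)\le K_0\bigl(K^{(\vartheta-2)/2}+K^{(u+v-2)/2}\bigr).
\]
Hence $\Phi_j\le\e_j/96$ if $K$ is large.

The centered functions in $Z_j$ are bounded by $4$ and, by (V), have variance at most $V\e_j^\vartheta$. Talagrand's inequality in Bousquet's form \cite{Bou}, \cite[Theorem 7.5]{book} shows that, with probability at least $1-e^{-t}$,
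\[
Z_j\le2\E Z_j+\sqrt{2V\e_j^\vartheta t/n}+8t/n .
\]
Take $t=\varsigma+j+1\le2^{j+1}\varsigma$. Both $\e_j^{2-\vartheta}$ and $\e_j$ are at least $2^jK\varsigma/n$. So, for large $K$, each of the three terms is at most $\e_j/12$. By a union bound, with probability at least $1-e^{-\varsigma}$ we have $Z_j\le\e_j/4$ for all $j$. Given $f$, apply this to the smallest $j$ with $S(f)\le\e_j$, for which $\e_j\le2\max\{S(f),\e_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oracle}]
Let $f_0\in H$ attain the infimum defining $A:=A(\lambda)$, and put $B:=\sqrt{A/\lambda}$, so that $\|f_0\|_\infty\le B$. The variable $W:=\cE_D(f_0)-\cE_D(\bar f_0)$ is a mean of $n$ independent variables with values in $[0,B]$. Moreover, $S(f_0)+\E W=A$, so both summands are at most $A$. Write $f:=f_{D,\lambda}$ and $\e_0:=\e_{n,\lambda}(\varsigma)$. By the definition of the SVM,
\[
\lambda\|f\|_H^2+\cE_D(\bar f)\le\lambda\|f_0\|_H^2+\cE_D(\bar f_0)+W .
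\]
On the event of Theorem~\ref{dev}, this gives
\[
S(f)\le S(f_0)+\tfrac12\max\{S(f_0),\e_0\}+W+\tfrac12\max\{S(f),\e_0\},
\]
and therefore
\begin{equation}\label{key}
\cE(\bar f)\le S(f)\le3A+2W+\e_{n,\lambda}(\varsigma).
\end{equation}
By Markov's inequality, $W\le e^\varsigma A$ with probability at least $1-e^{-\varsigma}$. If $B>0$, then $\E e^{nW/B}\le e^{(e-1)nA/B}$, and so $W\le2A+B\varsigma/n$ with the same probability. If $B=0$, then $W=0$. Using the smaller of the two bounds proves \eqref{or1}.

Finally, $\e_{n,\lambda}(\varsigma)\le\varsigma\e_{n,\lambda}(1)$. By \eqref{key}, the variable $(S(f)-3A-2W)/\e_{n,\lambda}(1)$ exceeds $\varsigma\ge1$ with probability at most $e^{-\varsigma}$. Its expectation is thus at most $2$, which proves \eqref{or2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
We have $1-u\kappa/\beta=\kappa(2-u-v)$, and $\kappa\le1/(2-\vartheta)$ because $v\le\vartheta$. Hence every term in \eqref{or2} is at most $Kn^{-\kappa}$. The last assertion follows from \eqref{sc}.
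\end{proof}

For the lower bounds we use Assouad's lemma \cite[Section 2.7]{Ts} in the following form. Let the laws of the sample be indexed by $\sigma\in\{-1,1\}^N$, and suppose that their divergence is at most $1/2$ whenever two indices differ in one coordinate. Then every estimator of $\sigma$ has, on average over $\sigma$, at least $N/4$ wrong coordinates in expectation.

We first construct conditional distributions. Put $b_0:=\min\{\tau,1-\tau\}/8\le1/16$. For $q>1$, let $\mu_t$ have density $(q-1)|y-t|^{q-2}$ on $[t-1/2,t+1/2]$. For $q=1$, let $\mu_t:=2\delta_t$. Each $\mu_t$ has mass at most $2$. For $|t|\le1/4$ and $0<b\le b_0$, put $\mu:=b(\mu_t+\mu_{-t})$ and
\[
\Q_{t,b}:=\mu+\Bigl(\tau-\mu([-1,t))-\tfrac12\mu(\{t\})\Bigr)\delta_{-1}+\Bigl(1-\tau-\mu((t,1])-\tfrac12\mu(\{t\})\Bigr)\delta_1 .
\]
This is a probability measure whose atoms at $\pm1$ have mass at least $4b_0$. The excess risk of a prediction $t'$ under $\Q_{t,b}$ equals $\int_t^{t'}(\Q_{t,b}((-\infty,s])-\tau)\,ds$. From this formula and the definition we read off three properties.
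\begin{itemize}
\item[(P1)] The unique quantile is $t$. It is of type $q$ with $\gamma_{\Q_{t,b}}\ge2^{1-q}b$. If $|t'-t|\ge s$ and $0\le s\le1/2$, the excess risk of $t'$ is at least $bs^q/q$.
\item[(P2)] The excess risk of $0$ is at most $b(2|t|)^q$.
\item[(P3)] $\Q_{t,b}$ and $\Q_{-t,b}$ differ only in their atoms at $\pm1$, each by at most $2b(2|t|)^{q-1}$. Bounding the divergence by the $\chi^2$-distance gives $\mathrm{KL}(\Q_{t,b},\Q_{-t,b})\le2b^2(2|t|)^{2q-2}/b_0$.
\end{itemize}

\begin{lemma}\label{cube}
Let $M,h,\zeta\in(0,1]$, $C_1\ge1$, $N\in\mathbb N$ and $\e:=M^{1+1/p}h^q$. Suppose that $\PP_X$, disjoint sets $X_1,\dots,X_N$, and a measurable $\psi:X\to[0,h/4]$ satisfy:
\begin{itemize}
\item $\PP_X(X_j)\le M/N$, and $X_j':=X_j\cap\{\psi=h/4\}$ has mass at least $\zeta M/N$;
\item each $f_\sigma:=\sum_j\sigma_j\psi\mathbf 1_{X_j}$, $\sigma\in\{-1,1\}^N$, agrees almost surely with an element of $H$ of squared norm at most $C_1\e^{-\nu}$;
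\item $n\e^2\le2NMh^2$.
\end{itemize}
Then, for every estimator, there is a $\PP$ with marginal $\PP_X$ that satisfies {\rm(Q)} with $\Gamma=2^{q-1+1/p}/b_0$ and {\rm(A)} with $c=C_1$, and for which, with probability at least $1/7$,
\[
\cE(f_D)\ge c_0\e\qquad\text{and}\qquad\|f_D-f^*\|_{L_r(\PP_X)}\ge c_0\e^{1/q}.
\]
Here $c_0>0$ depends only on $\tau,p,q,\zeta$.
\end{lemma}

\begin{proof}
Put $b:=b_0M^{1/p}$. Let $\PP_\sigma(\cdot|x):=\Q_{f_\sigma(x),b}$ for $x\in\bigcup_jX_j$, and $\PP_\sigma(\cdot|x):=\Q_{0,b_0}$ elsewhere. By (P1), condition (Q) holds with $f^*=f_\sigma$ and the stated $\Gamma$. By (P2), $\cE(0)\le Mbh^q\le\e$. Since $\nu\beta=1-\beta$, it follows that
\[
A(\lambda)\le\min\{C_1\lambda\e^{-\nu},\e\}\le(C_1\lambda\e^{-\nu})^\beta\e^{1-\beta}\le C_1\lambda^\beta .
\]
If $\sigma$ and $\sigma'$ differ in one coordinate, then (P3) gives
\[
\mathrm{KL}(\PP_\sigma^n,\PP_{\sigma'}^n)\le n\,\frac MN\cdot2b_0M^{2/p}h^{2q-2}\le\frac{n\e^2}{8NMh^2}\le\frac14 .
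\]
Let $\hat\sigma_j:=1$ if $f_D>0$ on at least half of the mass of $X_j'$, and $\hat\sigma_j:=-1$ otherwise. By Assouad's lemma, there is a $\sigma$ for which $\hat\sigma$ has at least $N/4$ wrong coordinates in expectation. It then has at least $N/8$ wrong coordinates with probability at least $1/7$. On this event, $|f_D-f_\sigma|\ge h/4$ on a subset of $\bigcup_jX_j$ of mass at least $\zeta M/16$. Both assertions now follow from (P1) and $M^{1/r}h=\e^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $\e:=n^{-\kappa}$ and $R:=\e^{-\nu/2}\ge1$. In each case we choose $M,h\in(0,1]$ and a real number $N_*\ge1$ such that
\begin{equation}\label{bal}
M^{1/r}h=\e^{1/q},\qquad N_*Mh^2=\e^{2-1/\kappa}=n\e^2 .
\end{equation}
Then $\e=M^{1+1/p}h^q$, and $N:=\lfloor N_*\rfloor$ satisfies the last hypothesis of Lemma~\ref{cube}.

\emph{Setting (a).} Given $M$ and $h$, let
\[
N_*:=\min\bigl\{R^2/h^2,\ (R^2/(Mh^2))^\varrho\bigr\}\ge1 .
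\]
With the unit vectors $e_j$ of $\ell_2$, put $z_j:=(\sqrt Nh/R)e_j\in X$, $X_j:=\{z_j\}$, $\psi:=h/4$, and
\[
\PP_X:=\frac MN\sum_{j=1}^N\delta_{z_j}+(1-M)\delta_0 .
\]
There are $N$ non-zero eigenvalues, all equal to $Mh^2/R^2\le N^{-1/\varrho}$, so (E) holds. The function $f_\sigma$ agrees almost surely with the linear functional given by $\frac R{4\sqrt N}\sum_j\sigma_je_j$, which has norm $R/4$. It remains to achieve \eqref{bal}.

If $r\ge2$, take $M:=1$ and $h:=\e^{1/q}$. Then $N_*=(R/h)^{2\varrho}$ and
\[
N_*Mh^2=\e^{2(1-\varrho)/q-\varrho\nu}=\e^{2-1/\kappa_1}.
\]

If $r<2$ and $(1-\varrho)\nu\ge\vartheta\varrho$, take $M:=\e^\vartheta$ and $h:=1$. Then $N_*=\min\{\e^{-\nu},\e^{-(\nu+\vartheta)\varrho}\}=\e^{-(\nu+\vartheta)\varrho}$ and
\[
N_*Mh^2=\e^{\vartheta(1-\varrho)-\varrho\nu}=\e^{2-1/\kappa_1}.
\]

If $r<2$ and $(1-\varrho)\nu<\vartheta\varrho$, take
\[
M:=(\e^{1/q}/R)^{2\omega}\le1,\qquad h:=RM^{\varrho/(2-2\varrho)}.
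\]
The definition of $\omega$ gives $M^{1/r}h=RM^{1/(2\omega)}=\e^{1/q}$. It also gives $\omega(2/q+\nu)<\omega(2/q+\vartheta\varrho/(1-\varrho))=\vartheta$. Thus $M\ge\e^\vartheta=\e^{r/q}$, which means $h\le1$. Both terms in the definition of $N_*$ equal $M^{-\varrho/(1-\varrho)}$, and
\[
N_*Mh^2=MR^2=\e^{2\omega/q-(1-\omega)\nu}=\e^{2-1/\kappa_2}.
\]

\emph{Setting (b).} Let $N_*:=(R/h)^{2\varrho}$. Take $(M,h):=(1,\e^{1/q})$ if $r\ge2(1-\varrho)$, and $(M,h):=(\e^{r/q},1)$ otherwise. In both cases \eqref{bal} holds with $\kappa=\kappa_3$. Choose disjoint open balls $X_1,\dots,X_N\subset X$ of radius $c_XN^{-1/d}$, where $c_X>0$ depends only on $X$. Let $\PP_X$ be $M$ times the uniform distribution plus an atom of mass $1-M$ at a boundary point of $X$.

Fix a smooth function with values in $[0,1]$ that is compactly supported in the open unit ball and equals $1$ on the ball of radius $1/2$. On $X_j$, let $\psi$ be $h/4$ times the shifted and rescaled copy of this function, and let $\psi:=0$ elsewhere. Then $\zeta$ can be chosen to depend only on $X$. Since the supports are disjoint,
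\[
\|f_\sigma\|_H^2\le KNh^2N^{(2m-d)/d}=Kh^2N^{1/\varrho}\le KR^2 .
\]
In both settings, Lemma~\ref{cube} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonu}]
We may assume $|f_D|\le1$. Put $\e:=n^{-\kappa_0}$, $R:=\e^{-\nu/2}$ and $N:=\lfloor R^{2\varrho}\rfloor$, so that $n\e^2=R^{2\varrho}\le2N$. Let $z_j:=(\sqrt N/R)e_j$. For a large integer $J$, let $\PP_X$ be uniform on the points $(z_j,l)$ with $j\le N$ and $l\le J$. The $N$ non-zero eigenvalues equal $R^{-2}$, so (E) holds. For each $\sigma\in\{-1,1\}^N$ there is an $f_\sigma\in RB_H$ with $f_\sigma(z_j,l)=\sigma_j/4$.

Let $\Q_{\pm1}:=\Q_{\pm1/4,b_0}$. Define $\Q_0$ by restricting $b_0(\mu_{1/4}+\mu_{-1/4})$ to $\{|y|\ge1/4\}$ and adding atoms at $\pm1$ so that $\Q_0([-1,-1/4])=\tau$ and $\Q_0([1/4,1])=1-\tau$. These atoms have mass at least $4b_0$. The quantile of $\Q_0$ is the interval $[-1/4,1/4]$, and it is of type $q$ with $\gamma_{\Q_0}\ge2^{1-q}b_0$.

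Draw independent Bernoulli variables $\chi_{jl}$ with mean $\e$, and let $\PP_{\sigma,\chi}$ have the conditional distribution $\Q_{\sigma_j\chi_{jl}}$ at $(z_j,l)$. For every $\chi$, the function $f_\sigma$ is a conditional quantile. If the proportion of ones in $\chi$ is at most $2\e$, then $\cE(0)\le2\e$ by (P2). As in Lemma~\ref{cube}, we then have $A(\lambda)\le2\lambda^\beta$, and so $\PP_{\sigma,\chi}\in\mathcal P$. The probability of the remaining $\chi$ tends to $0$ as $J\to\infty$.

Let $\tilde\PP_\sigma$ have the conditional distribution $(1-\e)\Q_0+\e\Q_{\sigma_j}$ at $(z_j,l)$. As in (P3), the two possible mixtures have divergence at most $2b_0\e^2$. Hence neighbouring laws $\tilde\PP_\sigma^n$ have divergence at most $2b_0n\e^2/N\le1/4$. By (P1), a prediction of the wrong sign at $(z_j,l)$ has conditional excess risk at least $\e b_04^{-q}/q$. We apply Assouad's lemma for each $l$ and average over $l$. This shows that the expected excess risk under $\tilde\PP_\sigma$, averaged over $\sigma$, is at least $\e b_04^{-q-1}/q$, whatever the value of $J$.

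Under both $\PP_{\sigma,\chi}$ and $\tilde\PP_\sigma$, the expected excess risk is the mean of $L(y,f_D(x))-L(y,f_\sigma(x))$. This is a function of $n+1$ independent observations, and it is bounded by $2$. On the event that the $n+1$ inputs are distinct, the average of $\PP_{\sigma,\chi}^{n+1}$ over $\chi$ coincides with $\tilde\PP_\sigma^{n+1}$. The complementary event has probability at most $(n+1)^2/J$ under both laws. Letting $J\to\infty$, we obtain $\sup_{\mathcal P}\E\,\cE(f_D)\ge\e b_04^{-q-1}/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adapt}]
Since $\cE(\hat f_D)\le2$, we may assume that $\varsigma\le n_1/2$ and that $n$ is large. Then, for every $n'\le n$, the grid contains a point within a factor $2$ of $(n')^{-\kappa/\beta}$. Choose $j$ with $\varsigma\le2^j<2\varsigma$. The corresponding blocks have size $n'\ge n/(12\varsigma)$. By Corollary~\ref{rates} and Markov's inequality, each block produces a candidate with excess risk at most $K(\varsigma/n)^\kappa$ with probability at least $1-1/e$. The blocks are independent, so such a candidate exists with probability at least $1-e^{-\varsigma}$.

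Condition on the first $n_1$ observations, and let $D'$ denote the others. There are at most $n(n+1)$ candidates. Put $t:=\varsigma+\log(2n(n+1))$. Bernstein's inequality, (V), Young's inequality and a union bound show that, with probability at least $1-e^{-\varsigma}$, every candidate $f$ satisfies
\[
|\cE(f)-\cE_{D'}(f)|\le\tfrac12\cE(f)+K(t/n)^{1/(2-\vartheta)}.
\]
On this event, $\cE(\hat f_D)\le3\min_f\cE(f)+4K(t/n)^{1/(2-\vartheta)}$. As $\kappa<1/(2-\vartheta)$, the last term is at most a constant multiple of $(\varsigma/n)^\kappa$.
\end{proof}

\end{document}
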